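\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\EHR}{\mathcal{EHR}}

\begin{document}

\title{A short proof of the conformal variation formulas on piecewise flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Glue Euclidean triangles or tetrahedra into a closed manifold, and let the edge
lengths change in a way governed by one parameter at each vertex. Glickenstein
\cite{G} singled out a class of such changes, the discrete conformal
variations, and proved that the resulting change of curvature is described by a
Laplacian whose weights are ratios of dual volumes to edge lengths. This
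parallels the behavior of scalar curvature under a conformal change of a
Riemannian metric. His theory rests on two formulas, one for the angles of a
triangle and one for the dihedral angles of a tetrahedron. In this paper we
obtain both from one short computation.

The two-dimensional formula has its origin in circle packing. Thurston
\cite{Thu} and Marden-Rodin \cite{MR} observed that when one radius changes, the
corresponding vertex moves along the line joining it to the center of the
triangle. Z. He \cite{He} related the derivatives of the angles to dual lengths.
The general Euclidean formula is in \cite{G}, and its hyperbolic and spherical
versions are in \cite{GT}.

The three-dimensional formula is the harder one. For the sphere packings of
Cooper and Rivin \cite{CR} it was found by explicit calculation in \cite{G1}.
The general proof in \cite{G} moves one vertex along its line through the
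center. It then compares two similar tetrahedra, one of them infinitesimal,
applies the two-dimensional theorem, expands the areas of thin spherical
triangles, and finally invokes the Schl\"{a}fli formula to handle the moving
vertex. Along the way it divides by signed lengths which may vanish. Later
work on sphere packings includes \cite{HX} and \cite{HXZ}. Constant curvature
backgrounds are the subject of the thesis \cite{Tho}, which we have not been
able to consult.

Our proof moves all vertices radially at once and follows the normals of the
faces. It has two steps.
\begin{enumerate}
\item The normal of a face changes by the tangential gradient of the conformal
factor times the height of the center over that face. This gives the variation
of every angle in every dimension. For a triangle there is nothing left to do.
\item In a face of a tetrahedron, there are two right-angled paths from a vertex
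to the center of the face. Equating them and rotating by $90^{\circ}$ converts
the first step into the three-dimensional formula.
\end{enumerate}
No spherical geometry, asymptotic expansion or distinction of cases is needed,
and we divide only by edge lengths and by the sine of an angle of the simplex.
The Schl\"{a}fli formula is not used, and comes out as a corollary.

The ingredients have precedents. The radial motion is that of \cite{Thu},
\cite{MR} and \cite{G}. Differentiating face normals and summing face by face is
a familiar route to the Schl\"{a}fli formula and related results; see \cite{Sou},
and recently \cite{PPW} and \cite{Win}. Right-angled quadrilaterals like ours
appear in Izmestiev's work on the Hilbert-Einstein functional \cite{Izm}, and
Doehrman and Glickenstein \cite{DG} use the closing up of a dual cell to study
the Laplacian. Our contribution is formula (\ref{hinge}) below and the
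two-line passage from it to the theorem.

The plan is as follows. Section \ref{sec structures} fixes definitions and
states the results on curvature functionals. Section \ref{sec angles} contains
the whole proof of the main results, Theorems \ref{thm 2d} and \ref{thm 3d}.
Section \ref{sec curvature} deduces the variations of curvatures and functionals
by summation, as in \cite{G}. Section \ref{sec examples} lists the standard
examples. Section \ref{sec laplace} recovers the convexity and rigidity theorems
of \cite{G}, with proofs of the facts about Laplacians which are quoted there
from the literature. No result of the cited papers is assumed.

\section{Geometric structures and curvature\label{sec structures}}

\subsection{Metric structure}

Let $(M,T)$ be a closed, connected, triangulated manifold of dimension $2$ or
$3$. The definitions in this section are those of \cite{G}.

\begin{definition}
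A \emph{metric} assigns a real number $d_{ij}$, of any sign, to each directed
edge. The lengths $\ell_{ij}=d_{ij}+d_{ji}$ must make each simplex a
nondegenerate Euclidean simplex, and each triangle must satisfy
\begin{equation}
(d_{ij}^{2}-d_{ji}^{2})+(d_{jk}^{2}-d_{kj}^{2})+(d_{ki}^{2}-d_{ik}^{2})=0.
\label{metric}
\end{equation}
\end{definition}

Realize a simplex with vertices $v_{1},\ldots,v_{n+1}\in\mathbb{R}^{n}$, and put
$e_{ij}=(v_{j}-v_{i})/\ell_{ij}$. Its \emph{center} is the point $c$ with
\begin{equation}
(c-v_{i})\cdot e_{ij}=d_{ij}\qquad\text{for all }i\neq j. \label{center}
\end{equation}
This point exists and is unique. Indeed, (\ref{center}) is equivalent to
$|c-v_{i}|^{2}-|c-v_{j}|^{2}=d_{ij}^{2}-d_{ji}^{2}$; the equations with $i=1$
have one solution, and the others follow from (\ref{metric}). Conversely, any
point $c$ defines a metric on the simplex by (\ref{center}). The center of a
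face is the orthogonal projection of $c$ to its affine span.

For a facet $F$, let $h_{F}$ be the signed distance from $c$ to the span of $F$,
positive on the side of the simplex. We write $h_{ij,k}$ for this height over
the edge $ij$ of a triangle $ijk$, and $h_{ijk,m}$ for the height over the face
$ijk$ of a tetrahedron $ijkm$. The \emph{dual area} of the edge $ij$ in that
tetrahedron is
\[
A_{ij,km}=\tfrac{1}{2}\left(h_{ij,k}h_{ijk,m}+h_{ij,m}h_{ijm,k}\right).
\]
In dimension two, $\ell_{ij}^{\ast}$ is the sum of $h_{ij,k}$ over the triangles
containing $ij$. In dimension three, it is the sum of $A_{ij,km}$ over the
tetrahedra containing $ij$. The \emph{Laplacian} and its energy are
\[
(\triangle u)_{i}=\sum_{j}\frac{\ell_{ij}^{\ast}}{\ell_{ij}}(u_{j}-u_{i}),
\qquad
\mathcal{E}(u)=-\sum_{i}u_{i}(\triangle u)_{i}
=\sum_{\{i,j\}}\frac{\ell_{ij}^{\ast}}{\ell_{ij}}(u_{j}-u_{i})^{2}.
\]
Sums over $j$ run over the neighbors of $i$, and sums over $\{i,j\}$ count each
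edge once.

\subsection{Curvature}

Let $\gamma_{i}$ denote the angle of a triangle at $i$, and $\beta_{ij}$ the
dihedral angle of a tetrahedron at $ij$. On a surface the curvature is
$K_{i}=2\pi-\sum\gamma_{i}$, the sum being over triangles at $i$. In dimension
three the edge curvature, the scalar curvature and Regge's functional \cite{Reg}
are
\[
K_{ij}=\Big(2\pi-\sum\beta_{ij}\Big)\ell_{ij},\qquad
K_{i}=\sum_{j}\frac{K_{ij}}{\ell_{ij}}d_{ij},\qquad
\EHR=\sum_{\{i,j\}}K_{ij}=\sum_{i}K_{i},
\]
where the first sum is over tetrahedra at $ij$. The metric is \emph{Ricci flat}
if every $K_{ij}$ vanishes.

\begin{definition}
A \emph{conformal structure} is a smooth family of metrics $d(f)$, where $f$
ranges over an open set $U$ of functions on the vertices, such that $d_{ij}$
depends only on $f_{i}$ and $f_{j}$, and
$\partial\ell_{ij}/\partial f_{i}=d_{ij}$. A \emph{conformal variation} is a
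smooth curve $f(t)$ in $U$.
\end{definition}

We write $\delta$ for $d/dt$, and set $u_{i}=\delta f_{i}$ and
$q_{ij}=\partial d_{ij}/\partial f_{j}
=\partial^{2}\ell_{ij}/\partial f_{i}\partial f_{j}=q_{ji}$. Then
\begin{equation}
\delta\ell_{ij}=d_{ij}u_{i}+d_{ji}u_{j}. \label{conformal}
\end{equation}
Since $\partial d_{ij}/\partial f_{i}
=\partial(\ell_{ij}-d_{ji})/\partial f_{i}=d_{ij}-q_{ij}$, we also have
\begin{equation}
\delta d_{ij}=d_{ij}u_{i}+q_{ij}(u_{j}-u_{i}). \label{delta d}
\end{equation}
The next two theorems of \cite{G} will be proved in Section \ref{sec curvature}.

\begin{theorem}
\label{thm functional 2d}For a conformal structure on a surface with $U$ simply
connected, there is a function $\mathcal{F}$ on $U$ with
$\partial\mathcal{F}/\partial f_{i}=K_{i}$. Along a conformal variation,
\[
\frac{d^{2}\mathcal{F}}{dt^{2}}=\mathcal{E}(u)+\sum_{i}K_{i}\frac{d^{2}f_{i}}{dt^{2}}.
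\]
\end{theorem}

\begin{theorem}
\label{thm functional 3d}Along a conformal variation in dimension three,
$\delta\,\EHR=\sum_{i}K_{i}u_{i}$ and
\begin{equation}
\frac{d^{2}\EHR}{dt^{2}}
=\sum_{\{i,j\}}\frac{2\ell_{ij}^{\ast}-q_{ij}K_{ij}}{\ell_{ij}}(u_{j}-u_{i})^{2}
+\sum_{i}K_{i}\Big(u_{i}^{2}+\frac{d^{2}f_{i}}{dt^{2}}\Big). \label{second}
\end{equation}
The critical points in a conformal structure are the metrics with all $K_{i}=0$,
and there the last sum vanishes. The critical points for arbitrary variations of
length are the Ricci flat metrics, and there (\ref{second}) equals
$2\mathcal{E}(u)$.
\end{theorem}

\section{Variations of angles\label{sec angles}}

Consider a single simplex in $\mathbb{R}^{n}$, $n\geq2$, with a metric. Let
$u_{1},\ldots,u_{n+1}$ be arbitrary numbers and let the lengths vary by
(\ref{conformal}). Extend $u$ to an affine function with $u(v_{i})=u_{i}$, so
that
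\begin{equation}
\nabla u\cdot e_{ij}=\frac{u_{j}-u_{i}}{\ell_{ij}}. \label{gradient}
\end{equation}

\begin{proposition}
\label{prop hinge}Let the facets $F$ and $F'$ meet at the angle $\beta$. Let
$\nu$ and $\nu'$ be the unit vectors perpendicular to $F\cap F'$ which point from
it into $F$ and $F'$, respectively. Then
\begin{equation}
\delta\beta=\nabla u\cdot\left(h_{F}\,\nu+h_{F'}\,\nu'\right). \label{hinge}
\end{equation}
\end{proposition}

\begin{proof}
Put the origin at the center and move the vertices by $\delta v_{i}=u_{i}v_{i}$.
By (\ref{center}), this changes $\ell_{ij}$ at the rate
$e_{ij}\cdot(u_{j}v_{j}-u_{i}v_{i})=d_{ji}u_{j}+d_{ij}u_{i}$, as required.
Angles are smooth functions of the lengths, so we may compute with this motion.

Let $N$ and $N'$ be the inward unit normals of $F$ and $F'$. At each vertex of
$F$ we have $N\cdot v_{i}=-h_{F}$. Differentiating $N\cdot(v_{j}-v_{i})=0$ for an
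edge of $F$ gives
\begin{equation}
\delta N\cdot(v_{j}-v_{i})=-N\cdot(u_{j}v_{j}-u_{i}v_{i})=h_{F}(u_{j}-u_{i}).
\label{normal}
\end{equation}
The edges span the directions of $F$, so
$\delta N\cdot\nu=h_{F}\nabla u\cdot\nu$. Since
$N'=\sin\beta\,\nu-\cos\beta\,N$ and $\delta N\cdot N=0$, we get
$\delta N\cdot N'=\sin\beta\;h_{F}\nabla u\cdot\nu$, and likewise with $F$ and
$F'$ exchanged. Now differentiate $-\cos\beta=N\cdot N'$ and cancel $\sin\beta$.
\end{proof}

\subsection{Two dimensions}

At the vertex $i$ of a triangle $ijk$, the vectors $\nu$ and $\nu'$ are $e_{ij}$
and $e_{ik}$. So by (\ref{gradient}), the proposition reads as follows.

\begin{theorem}
\label{thm 2d}Under (\ref{conformal}), the angles of a triangle satisfy
\[
\delta\gamma_{i}=\frac{h_{ij,k}}{\ell_{ij}}(u_{j}-u_{i})
+\frac{h_{ik,j}}{\ell_{ik}}(u_{k}-u_{i}).
\]
\end{theorem}

The three formulas of \cite[Section 3.1]{G} are the case $u=(0,0,\delta f_{3})$.

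\subsection{Three dimensions}

In the face $ijk$ of a tetrahedron, let $c_{ijk}$ be the center and let
$\nu_{ij,k}$ be the inward unit normal of the edge $ij$. We can reach $c_{ijk}$
from $v_{i}$ by way of either edge:
\[
d_{ij}e_{ij}+h_{ij,k}\nu_{ij,k}=c_{ijk}-v_{i}=d_{ik}e_{ik}+h_{ik,j}\nu_{ik,j}.
\]
The quarter turn of the face which takes $(e_{ij},\nu_{ij,k})$ to
$(\nu_{ij,k},-e_{ij})$ takes $(e_{ik},\nu_{ik,j})$ to $(-\nu_{ik,j},e_{ik})$.
Applying it and rearranging,
\begin{equation}
d_{ij}\nu_{ij,k}+d_{ik}\nu_{ik,j}=h_{ij,k}e_{ij}+h_{ik,j}e_{ik}. \label{turn}
\end{equation}
Multiply (\ref{hinge}) for the edge $ij$ by $d_{ij}$, sum over the three edges at
$i$, and group the terms by the three faces $F=ijk$ at $i$. Using (\ref{turn}),
\begin{align*}
\sum_{j}d_{ij}\,\delta\beta_{ij}
&=\nabla u\cdot\sum_{F}h_{F}\left(d_{ij}\nu_{ij,k}+d_{ik}\nu_{ik,j}\right)\\
&=\nabla u\cdot\sum_{F}h_{F}\left(h_{ij,k}e_{ij}+h_{ik,j}e_{ik}\right).
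\end{align*}
The coefficient of $e_{ij}$ in the last sum is $2A_{ij,km}$, by definition. With
(\ref{gradient}), this completes the proof of the main theorem.

\begin{theorem}
\label{thm 3d}Under (\ref{conformal}), at each vertex $i$ of a tetrahedron,
\[
\sum_{j}d_{ij}\,\delta\beta_{ij}=2\sum_{j}\frac{A_{ij,km}}{\ell_{ij}}(u_{j}-u_{i}).
\]
\end{theorem}

Taking $u=(0,0,0,\delta f_{4})$ and $i=1,2,3,4$ gives the four formulas of
\cite[Section 3.2]{G}. The variations of the individual dihedral angles are given
by (\ref{hinge}).

\begin{corollary}
[Schl\"{a}fli formula]\label{cor schlafli}Every variation of a Euclidean
tetrahedron satisfies $\sum_{\{i,j\}}\ell_{ij}\,\delta\beta_{ij}=0$.
\end{corollary}

\begin{proof}
Sum Theorem \ref{thm 3d} over $i$; the right side cancels in pairs. This proves
the formula for the motions $\delta v_{i}=u_{i}(v_{i}-c)$. As $u$ and the point
$c$ are arbitrary, these span all motions of the vertices.
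\end{proof}

\section{Curvature variations\label{sec curvature}}

\subsection{Two dimensions}

Summing Theorem \ref{thm 2d} over the triangles at a vertex gives the following.

\begin{theorem}
\label{thm curvature 2d}A conformal variation of a surface satisfies
$\delta K_{i}=-(\triangle u)_{i}$.
\end{theorem}

\begin{proof}
[Proof of Theorem \ref{thm functional 2d}]The matrix
$\partial K_{i}/\partial f_{j}$ is that of $-\triangle$, which is symmetric. So
the form $\sum K_{i}\,df_{i}$ is closed, and has a primitive $\mathcal{F}$ on $U$.
Now differentiate $\delta\mathcal{F}=\sum K_{i}u_{i}$.
\end{proof}

\subsection{Three dimensions and Regge's functional}

\begin{theorem}
\label{thm curvature 3d}A conformal variation in dimension three satisfies
\[
\delta K_{i}=-2(\triangle u)_{i}+\sum_{j}\frac{K_{ij}}{\ell_{ij}}\,\delta d_{ij}
=-\sum_{j}\frac{2\ell_{ij}^{\ast}-q_{ij}K_{ij}}{\ell_{ij}}(u_{j}-u_{i})+K_{i}u_{i}.
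\]
\end{theorem}

\begin{proof}
Differentiate $K_{i}=\sum_{j}(2\pi-\sum\beta_{ij})\,d_{ij}$ and apply Theorem
\ref{thm 3d} in each tetrahedron at $i$. Then substitute (\ref{delta d}).
\end{proof}

\begin{proof}
[Proof of Theorem \ref{thm functional 3d}]Sum the last expression for
$\delta K_{i}$ over $i$. The edge terms cancel in pairs, leaving
$\delta\,\EHR=\sum K_{i}u_{i}$. Differentiating again and using Theorem
\ref{thm curvature 3d} gives (\ref{second}). For arbitrary variations of length,
Corollary \ref{cor schlafli} gives
$\partial\EHR/\partial\ell_{ij}=K_{ij}/\ell_{ij}$. The statements on critical
points follow.
\end{proof}

\section{Examples of conformal structures\label{sec examples}}

Three families are treated in \cite{G}. Each is defined where the simplices are
nondegenerate.
\begin{itemize}
\item \emph{Circle and sphere packing:} $d_{ij}=r_{i}=e^{f_{i}}$. Here
$q_{ij}=0$.
\item \emph{Fixed inversive distances} $\eta_{ij}$:
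$\ell_{ij}^{2}=r_{i}^{2}+r_{j}^{2}+2\eta_{ij}r_{i}r_{j}$ and
$d_{ij}=r_{i}(r_{i}+\eta_{ij}r_{j})/\ell_{ij}$, again with $r_{i}=e^{f_{i}}$.
\item \emph{Perpendicular bisectors:} $\ell_{ij}=e^{(f_{i}+f_{j})/2}L_{ij}$ for
fixed lengths $L_{ij}$, and $d_{ij}=\ell_{ij}/2$.
\end{itemize}
In all three the $d_{ij}$ are positive, provided that $\eta_{ij}\geq0$ in the
second.

\section{The discrete Laplacian and the second variation\label{sec laplace}}

\subsection{Properties of the Laplacian}

The following criteria are known, and are collected in \cite[Section 6.2]{G}.
The two cases listed there for inversive distances and perpendicular bisectors
are instances of (3). For (2) see \cite{G4}, for (3) see \cite{G3}, and for (4)
see \cite{CR}, \cite{Riv}, \cite{G2} and \cite{DG}. We include a proof for
completeness. The determinant used in (2) goes back to \cite{G4}, and the
deformation to a regular tetrahedron used in (4) is the strategy of \cite{Riv}.

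\begin{proposition}
\label{prop definite}We have $\mathcal{E}(u)>0$ for all nonconstant $u$ in each
of these cases:
\begin{enumerate}
\item[(1)] all $\ell_{ij}^{\ast}>0$;
\item[(2)] $\dim M=2$ and the center of each triangle is strictly inside its
circumcircle;
\item[(3)] $\dim M=2$ and all $d_{ij}>0$;
\item[(4)] $\dim M=3$ and $d_{ij}=r_{i}$ is a sphere packing.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (1) is clear. In the other cases we write $\mathcal{E}$ as the sum of the
contributions $\mathcal{E}_{\Sigma}$ of the top-dimensional simplices, and show
that each is positive definite modulo constants. We use one observation twice:

\medskip
\noindent$(\ast)$ \emph{If a triangle has all $d_{ij}>0$ and its angles are
stationary under (\ref{conformal}), then $u$ is constant on it.}
\medskip

\noindent Indeed, the law of sines gives $\delta\ell_{ij}=\mu\ell_{ij}$ for a
single number $\mu$, that is, $d_{ij}(u_{i}-\mu)+d_{ji}(u_{j}-\mu)=0$. Any two
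of the three numbers $u_{i}-\mu$ thus have opposite signs or both vanish, so all
three vanish.

\smallskip
(2) Let the triangle have area $A$, circumcenter $o$ and circumradius $R$. The
barycentric coordinates of $c$ are $\lambda_{k}=h_{ij,k}\ell_{ij}/2A$. By
(\ref{gradient}), $\mathcal{E}_{\Sigma}(u)=\nabla u\cdot S\,\nabla u$ with
$S=2A\sum_{\{i,j\}}\lambda_{k}e_{ij}e_{ij}^{T}$. This $2\times2$ matrix has trace
$2A>0$, and
\[
\det S=4A^{2}\sum_{\{i,j\}}\lambda_{i}\lambda_{j}\sin^{2}\gamma_{k}
=\frac{A^{2}}{R^{2}}\sum_{\{i,j\}}\lambda_{i}\lambda_{j}\ell_{ij}^{2}
=\frac{A^{2}}{R^{2}}\left(R^{2}-|c-o|^{2}\right).
\]
The last step comes from expanding $|\sum\lambda_{i}(v_{i}-o)|^{2}$. Hence $S$ is
positive definite when $|c-o|<R$.

\smallskip
(3) Fix the triangle. The centers for which all $d_{ij}>0$ form a convex set
containing $o$. If one of them lay on the circumcircle, then $\det S=0$, and
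$\mathcal{E}_{\Sigma}$ would have a nonconstant $u$ in its kernel. By Theorem
\ref{thm 2d} the angles would be stationary, contrary to $(\ast)$. So the convex
set lies inside the circle, and (2) applies.

\smallskip
(4) The center of each face $F$ is now its incenter. Let $\rho_{F}$ be the
inradius, and put $\theta_{F}=\arctan(h_{F}/\rho_{F})$. Seen along any edge of
$F$, the point $c$ has signed angle of elevation $\theta_{F}$ over $F$. Hence
$\beta_{ij}=\theta_{F}+\theta_{F'}$ for the two faces at $ij$. Suppose $u$ is in
the kernel of $\mathcal{E}_{\Sigma}$, and vary the radii by
$\delta r_{i}=r_{i}u_{i}$. Theorem \ref{thm 3d} gives
\[
0=\sum_{j}\delta\beta_{ij}=2\sum_{F\ni i}\delta\theta_{F}\qquad\text{for each }i.
\]
Any three of the four numbers $\delta\theta_{F}$ sum to zero, so they all vanish.
The dihedral angles are therefore stationary, and so are the face angles, by the
spherical law of cosines. By $(\ast)$, $u$ is constant.

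Thus $\mathcal{E}_{\Sigma}$ is nondegenerate modulo constants for all admissible
radii. For equal radii the dual areas are positive, and it is positive definite.
It remains to see that the admissible radii form a connected set. Positivity of
the Gram matrix says that
\[
-\sum_{\{i,j\}}(r_{i}+r_{j})^{2}x_{i}x_{j}>0
\qquad\text{whenever }x\neq0\text{ and }\sum x_{i}=0.
\]
With $y_{i}=r_{i}x_{i}$, the left side is $2|y|^{2}-(\sum y_{i})^{2}$. So the
radii are admissible exactly when $\sum y_{i}/r_{i}$ has no zero on the convex
cone $\{y\neq0:\sum y_{i}\geq\sqrt{2}\,|y|\}$. As the cone contains $(1,1,1,1)$,
this means that $\sum y_{i}/r_{i}$ is positive on it, which is a convex condition
on $(1/r_{1},\ldots,1/r_{4})$.
\end{proof}

\subsection{Convexity and rigidity}

As in \cite{G}, a functional is called convex on a set of metrics if its Hessian
in $f$ is positive semidefinite there.

\begin{theorem}
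\label{thm convex}The functional $\mathcal{F}$ is convex where all $d_{ij}>0$. In
particular it is convex for inversive distances $\eta_{ij}\geq0$ and for
perpendicular bisectors. The functional $\EHR$ is convex where all $K_{i}\geq0$,
provided that either the conformal structure is sphere packing or
$\ell_{ij}^{\ast}-\frac{1}{2}q_{ij}K_{ij}>0$ on every edge.
\end{theorem}

\begin{proof}
Take $f(t)$ affine in Theorems \ref{thm functional 2d} and
\ref{thm functional 3d}. Use Proposition \ref{prop definite}(3) for
$\mathcal{F}$, and (4) together with $q_{ij}=0$ for sphere packings. In the last
case every term of (\ref{second}) is nonnegative.
\end{proof}

\begin{theorem}
\label{thm rigid}Let $d$ be a metric with zero curvature on a surface, or a Ricci
flat metric in dimension three, satisfying one of the conditions of Proposition
\ref{prop definite}. Then any conformal variation of $d$ along which all $K_{i}$
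remain zero is a uniform scaling.
\end{theorem}

\begin{proof}
Along the variation, Theorems \ref{thm curvature 2d} and \ref{thm curvature 3d}
give
\[
0=\sum_{i}u_{i}\,\delta K_{i}=\sum_{\{i,j\}}w_{ij}(t)\,(u_{j}-u_{i})^{2},
\]
where $w_{ij}$ is $\ell_{ij}^{\ast}/\ell_{ij}$ in dimension two and
$(2\ell_{ij}^{\ast}-q_{ij}K_{ij})/\ell_{ij}$ in dimension three. At $t=0$ this
quadratic form is $\mathcal{E}$ or $2\mathcal{E}$, so it is positive definite
modulo constants for all small $t$. For such $t$, $u$ takes the same value at all
vertices, and by (\ref{delta d}) the metric is only rescaled. The hypotheses are
invariant under scaling, so the conclusion extends to the whole interval.
\end{proof}

\end{document}
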